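\documentclass[nofootinbib,preprint,amsmath,amssymb,aps,eqsecnum]{revtex4}
\usepackage{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hess}{{\rm Hess}\,}

\begin{document}

\title{Bounded geodesic motion in toric gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Euclidean Schwarzschild geometry is known to have no circular or elliptic-like
orbits outside its bolt. This paper determines how far these properties extend
among simply connected toric gravitational instantons whose torus action has a
finite number $n\geq1$ of fixed points. Circular orbits off the axes never
exist, because the effective potential has no critical points. For $n\leq2$ no
bounded geodesic exists outside a bolt. For every $n\geq3$, however, there are
nonlinearly stable elliptic-like orbits, and the initial data of bounded
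geodesics contain a non-empty open set. This applies to the Chen-Teo and Li-Sun
instantons and to all Gibbons-Hawking metrics with three or more collinear
centres. The proof for $n\geq3$ requires neither an explicit metric nor a small
parameter.
\end{abstract}

\maketitle

\section{Introduction}

Gravitational instantons entered physics as saddle points of the Euclidean
functional integral \cite{Hawking}, and their geodesics have mostly been studied
one metric at a time. The following works are the closest to our subject.
\vskip 0.3cm
\noindent
(i) Battista and Esposito \cite{BE} integrated the geodesic equations of
Euclidean Schwarzschild geometry. They found that the region $r>2M$ contains no
bounded orbit, and in particular no circular or elliptic-like one, and they
proposed extending the analysis to gravitational instantons in general.
\vskip 0.3cm
\noindent
(ii) Garnier \cite{Garnier} extended their result to Euclidean
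Reissner-Nordstr\"om metrics with a horizon. Lindberg and Rayan \cite{LR} studied
the separable geodesic equations of instantons of Kerr type.
\vskip 0.3cm
\noindent
(iii) For the Gibbons-Hawking metrics \cite{GH}, Gibbons and Ruback \cite{GR}
separated the two-centre problem, Trinca \cite{Trinca} located the compact minimal
submanifolds when there are at most two centres, and Lotay and Oliveira \cite{LO}
described the closed geodesics that are orbits of the circle action.
\vskip 0.3cm
\noindent
(iv) Wojtkowski \cite{Woj} obtained bounded geodesics of the Atiyah-Hitchin metric,
which is not toric and has negative mass, by perturbing its integrable asymptotic
model. Stable bound orbits have also been found in five-dimensional supergravity
backgrounds, by locating wells of an effective potential \cite{Tomizawa}.
\vskip 0.3cm
\noindent
(v) The list of toric instantons has grown considerably. After the example of Chen
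and Teo \cite{CT}, Li and Sun \cite{LS1} constructed instantons with arbitrarily
large Euler characteristic. New explicit metrics and a general structure theory
have followed \cite{Teo,Jones,KL,LS2,ADN1,ADN2}. No separation of variables is
known for their geodesics.
\vskip 0.3cm

Here we decide, for this whole class, when the conclusions of Ref. \cite{BE} hold.
By a \emph{toric instanton} we mean a simply connected, complete, non-compact
Ricci-flat Riemannian four-manifold $(\M,g)$ with quadratic curvature decay, on
which a two-torus $\T$ acts effectively by isometries with $n$ fixed points,
$1\leq n<\infty$. The fixed points are called nuts, and $n$ is the Euler
characteristic of $\M$. The surfaces fixed by circle subgroups are the axes, and
the compact axes are the bolts.

All geodesics have unit speed. A geodesic $\gamma:\mathbb{R}\to\M$ is
\emph{bounded} if its image is bounded. If it avoids the axes, we call it
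\emph{circular} when its projection to $\M/\T$ is constant, and
\emph{elliptic-like} when this projection is periodic and non-constant. The latter
is the analogue of a precessing ellipse. An elliptic-like geodesic is
\emph{stable} if every neighbourhood of the compact set
$\T\cdot\dot\gamma(\mathbb{R})$ in the unit tangent bundle contains a smaller one
whose orbits remain in the first for all times. Perturbations that change the
conserved momenta are therefore allowed.

\vskip 0.3cm
\noindent
{\bf Theorem.} \emph{Let $(\M,g)$ be a toric instanton with $n$ nuts.}
\begin{itemize}
\item[(a)] \emph{There are no circular geodesics off the axes.}
\item[(b)] \emph{If $n\geq3$, there are stable elliptic-like geodesics. In
particular, the initial data of bounded geodesics contain a non-empty open subset
of the unit tangent bundle. Moreover, the geodesic flow on the set of bounded
geodesics, which is compact, has positive topological entropy.}
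\item[(c)] \emph{If $n=2$, the bounded geodesics are exactly those lying in the
bolt. If $n=1$, there are none.}
\end{itemize}

Thus bounded motion has positive Liouville measure if and only if $n\geq3$. Part
(c) contains the non-existence result of Ref. \cite{BE}, and overlaps with Ref.
\cite{Trinca} for Gibbons-Hawking metrics. The main result is part (b). We are not
aware of an earlier proof of stable bounded motion on any toric instanton.

The stable orbits do not sit in a potential well, for we shall see that there is
none. They arise as follows. At zero momentum there is an unstable periodic orbit
whose linearized return map has trace less than $-2$. As the momentum grows this
orbit must disappear, and it can only do so when the trace reaches $+2$. In
between it is linearly stable, and analyticity then yields nonlinear stability.

Section \ref{Sec:eq} sets up the geodesic equations. Parts (a), (b) and (c) are
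proved in Secs. \ref{Sec:circ}, \ref{Sec:stable} and \ref{Sec:lack}, respectively,
and Sec. \ref{Sec:concl} discusses the outcome. Three technical steps are carried
out in the appendices.

\section{Geodesic equations in toric instanton geometry}
\label{Sec:eq}

\subsection{The metric and its end}

We use two structural facts, for which we refer to Ref. \cite{ADN1} (Theorem 1,
Sec. 2 and Proposition 3.8, building on Refs. \cite{LS1,LS2}) and to Sec. 2.1 of
Ref. \cite{ADN2}.

First, $\M/\T$ is a closed half-plane $\{\rho\geq0\}$. Over its interior $\Pi$ the
action is free and
\begin{equation}
g=\hat g+G_{ab}(\rho,z)\,\dd\phi^a\dd\phi^b,\qquad
\hat g=e^{2\nu}(\dd\rho^2+\dd z^2),\qquad \det G=\rho^2 .
\label{metric}
\end{equation}
The nuts $P_1,\dots,P_n$ divide the boundary into closed rods $I_0,\dots,I_n$, with
$P_i=I_{i-1}\cap I_i$. Over $I_i$ lies the axis $S_i$, a complete totally geodesic
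surface fixed by a circle with $2\pi$-periodic generator $v_i$. The axes $S_i$ and
$S_j$ are disjoint if $|i-j|\geq2$. At $P_i$, the fields $v_{i-1}$ and $v_i$
generate the standard action of $\T$ on $\mathbb{C}^2$. The matrix $\Phi=G/\rho$
takes values in the hyperbolic plane, with metric
$\frac12{\rm tr}\,(\Phi^{-1}\dd\Phi)^2$ of curvature $-1$, and obeys
\begin{equation}
D_\rho\Phi_\rho+D_z\Phi_z+\frac{1}{\rho}\Phi_\rho=0,
\label{harmonic}
\end{equation}
where $D$ is the pulled-back Levi-Civita connection.

Second, the end is ALE, ALF or AF. This means that, up to a finite cover, it is
equivariantly identified with the end of a model $g_0$, with
$|\nabla^k(g-g_0)|=O(r^{-k-\delta})$ for all $k$ and some $\delta\in(0,1)$. In the
ALE case $g_0$ is flat $\mathbb{R}^4$ with radius $r$, and we set $\eta=0$.
Otherwise we can take
\begin{equation}
g_0=\dd r^2+r^2(\dd\theta^2+\sin^2\theta\,\dd\phi^2)+\eta^2,\qquad
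\eta=\dd\tau+2N\cos\theta\,\dd\phi ,
\label{model}
\end{equation}
where $\partial_\tau$ and $\partial_\phi$ span the Lie algebra of $\T$, and $N=0$
in the AF case. The orbits of $\partial_\tau$ need not close. Such asymptotic
behaviour is often included in the definition of an instanton \cite{KL}. It implies
\begin{equation}
|{\rm Rm}|=O(r^{-2-\delta}),\qquad \Hess(r^2/2)=g-\eta^2+o(1).
\label{decay}
\end{equation}

We shall use the following \emph{turning-point principle}. Suppose that, along
geodesics, a function $f$ satisfies $\ddot f>0$ whenever $\dot f=0$ and $f>f_0$.
Then every bounded geodesic lies in $\{f\leq f_0\}$. Indeed, the closure of its
velocity curve is compact and invariant, so $f$ attains a maximum on it, and at
that maximum $\dot f=0$ and $\ddot f\leq0$.

Appendix \ref{App:convex} shows that $r^2$ is strictly convex for $r\geq R$, if $R$
is large. Bounded geodesics therefore never enter the region $r>R$, and
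\begin{equation}
\mathcal{B}\equiv\{\mbox{unit vectors tangent to bounded geodesics}\}
\quad\mbox{is compact}.
\label{compact}
\end{equation}

\subsection{The reduced equations}

Let $s$ be arc length. The momentum $J$, defined by $J(X)=g(\dot\gamma,X)$ for $X$
in the Lie algebra of $\T$, is conserved. By Eq. \eqref{metric}, the motion of
$x=(\rho,z)\in\Pi$ is governed by the Hamiltonian
\begin{equation}
H_J(x,p)=\frac12\left(|p|_{\hat g}^2+W_J(x)\right)=\frac12,\qquad
W_J\equiv G^{ab}J_aJ_b ,
\label{ham}
\end{equation}
while $\dot\phi^a=G^{ab}J_b$. We call $J$ \emph{generic} if $J(v_i)\neq0$ for all
$i$. Since $v_i$ vanishes on $S_i$, a geodesic with generic momentum never meets an
axis.

\subsection{A totally geodesic surface}
\label{Sec:Sigma}

The map $\iota:(x,\phi^a)\mapsto(x,-\phi^a)$ preserves \eqref{metric}. The axes have
codimension two, so $\M$ is the metric completion of $\Pi\times\T$ and $\iota$
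extends to an isometry of $\M$. It satisfies $\iota\circ t=t^{-1}\circ\iota$ for
$t\in\T$.

Let $\Sigma$ be the union of those components of the fixed set of $\iota$ that meet
$\Pi\times\T$. It is a complete totally geodesic surface. Off the axes it consists
of the four sheets $\Pi\times\T_2$, where $\T_2=\{t\in\T:t^2=1\}$. These sheets are
dense in $\Sigma$, because the metric and its Killing fields are real-analytic
\cite{DK}. Hence $\Sigma$ is $\T_2$-invariant and orthogonal to the torus orbits,
and its geodesics have $J=0$. On each sheet its Gauss curvature is the curvature
$K$ of $\hat g$.

The closure of a sheet meets every torus orbit, so $\Sigma$ contains the nuts. At a
nut, $\dd\iota$ inverts the standard action on $\mathbb{C}^2$ and is therefore a
reflection in each factor. Consequently every tangent vector at a nut can be rotated
by $\T$ into the tangent plane of $\Sigma$.

\section{Curvature of the orbit space. Lack of circular orbits}
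\label{Sec:circ}

The theorem is obvious for flat $\mathbb{R}^4$, and from now on $g$ is not flat. We
need a gradient estimate for $\Phi$ with the sharp constant. The map $\Phi$ has been
analysed in depth in Refs. \cite{LS1,LS2}, and we claim no priority for this
auxiliary estimate. Our proof adapts the Bochner formulae of Schoen and Yau
\cite{SY}.

Regard the tangent planes of the hyperbolic plane as complex lines, and define
\begin{equation}
\psi_\pm=\rho\,(\Phi_\rho\mp{\rm i}\Phi_z).
\end{equation}
If $\mathcal{D}$ is the Jacobian of $\Phi$ with respect to $(\rho,z)$, then
\begin{equation}
|\psi_+|^2+|\psi_-|^2=2\rho^2\left(|\Phi_\rho|^2+|\Phi_z|^2\right),\qquad
|\psi_+|^2-|\psi_-|^2=4\rho^2\mathcal{D}.
\label{norms}
\end{equation}

Let $e_1,e_2$ be an invariant orthonormal frame normal to the torus orbits, and
$e_3,e_4$ a tangent one. The orbits are flat and have flat normal bundle. Their
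shape operators are, up to sign,
\begin{equation}
\tfrac12G^{-1}e_i(G)=\tfrac12e_i(\log\rho)\,{\rm Id}+\tfrac12\Phi^{-1}e_i(\Phi),
\qquad i=1,2,
\end{equation}
where $\Phi^{-1}e_i(\Phi)$ is self-adjoint with eigenvalues $\pm|e_i(\Phi)|$. In an
Einstein four-manifold, orthogonal planes have the same sectional curvature, so $K$
is also the sectional curvature of the plane $e_3\wedge e_4$. The Gauss and Ricci
equations of the orbits then give
\begin{subequations}
\label{curv}
\begin{align}
K&=\tfrac18|\nabla\log\rho|^2\left(|\psi_+|^2+|\psi_-|^2-2\right),
\\
R_{1234}&=\pm\tfrac18|\nabla\log\rho|^2\left(|\psi_+|^2-|\psi_-|^2\right).
\end{align}
\end{subequations}

These formulae determine the boundary values of $|\psi_\pm|$. In normal coordinates,
$\rho$ is a smooth positive multiple of the distance from the axis near an ordinary
axis point, and of the product of the two such distances near a nut. Thus
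$|\nabla\log\rho|\to\infty$ at the axes, while the curvature stays bounded. At
infinity, the trace of the Hessian in \eqref{decay} over the plane $e_3\wedge e_4$
yields
\begin{equation}
r\,g(\nabla r,\nabla\log\rho)\geq1-o(1),
\end{equation}
so that $|{\rm Rm}|/|\nabla\log\rho|^2=O(r^{-\delta})$. By Eq. \eqref{curv},
\begin{equation}
|\psi_\pm|\to1\quad\mbox{along every sequence leaving all compact subsets of }\Pi .
\label{boundary}
\end{equation}

Put $w=\rho+{\rm i}z$ and, where $\psi_+\neq0$, $u=\log|\psi_+|^2$. Appendix
\ref{App:Bochner} derives from Eq. \eqref{harmonic} the identity
\begin{equation}
\mathcal{L}u\equiv u_{\rho\rho}+u_{zz}
-\frac{2}{\rho}\,{\rm Re}\left(\frac{\psi_-}{\psi_+}\,\partial_wu\right)
=\frac{\left(e^u-|\psi_-|^2\right)\left(1-e^{-u}\right)}{2\rho^2}.
\label{Bochner}
\end{equation}
The reflection $z\to-z$ gives the corresponding identity with $\psi_+$ and $\psi_-$
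exchanged.

Let $e^\kappa$ be the supremum of $\max(|\psi_+|^2,|\psi_-|^2)$ over $\Pi$. By
\eqref{boundary}, $0\leq\kappa<\infty$. Suppose that $u=\kappa$ at some point. Near
that point
\begin{equation}
\mathcal{L}u\geq C(u-\kappa)
\end{equation}
for a constant $C>0$. For $\kappa>0$ this follows from $|\psi_-|^2\leq e^\kappa$ and
$0<1-e^{-u}<1$. For $\kappa=0$ it holds because the right-hand side of
\eqref{Bochner} is $O(|u|)$. The strong maximum principle shows that the closed set
$\{u=\kappa\}$ is open. Hence $u\equiv\kappa$, and $\kappa=0$ by \eqref{boundary}.
The same argument applies to $\psi_-$. Since a positive $\kappa$ would be attained,
we conclude that each of $|\psi_\pm|$ is either everywhere less than $1$ or
identically $1$.

They cannot both be identically $1$. If they were, we would have $K=0$, and $\dd\Phi$
would have rank one by \eqref{norms}. Equation \eqref{harmonic} would then force the
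image of $\Phi$ to be locally a geodesic. In a suitable basis
$G={\rm diag}(f_+^2,f_-^2)$, with $f_\pm^2=\rho e^{\pm U}$ and
$|\nabla U|=|\nabla\log\rho|\neq0$. The last equality says that
$\hat g(\nabla f_+,\nabla f_-)=0$. For $B_\pm=f_\pm^{-1}{\rm Hess}_{\hat g}f_\pm$,
the vacuum equations become $B_++B_-=0$ and ${\rm tr}\,B_\pm=0$. Differentiating
$\hat g(\nabla f_+,\nabla f_-)=0$ gives $B_+(\nabla U,\cdot)=0$, and a trace-free
symmetric $2\times2$ matrix with a kernel vanishes. Thus $B_\pm=0$ and $K=0$, so all
curvature components vanish, contrary to our assumption.

We have proved that
\begin{equation}
\rho^2\left(|\Phi_\rho|^2+|\Phi_z|^2\right)<1\quad\mbox{and}\quad K<0
\qquad\mbox{throughout }\Pi .
\label{negative}
\end{equation}
Since $W_J=\rho^{-1}\Phi^{-1}(J,J)$ and $\Phi^{-1}\Phi_\rho$ has eigenvalues
$\pm|\Phi_\rho|$, it follows that
\begin{equation}
\rho\,\partial_\rho\log W_J\leq-1+\rho|\Phi_\rho|<0\qquad\mbox{for every }J\neq0 .
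\label{monotone}
\end{equation}
A circular geodesic would be an equilibrium of \eqref{ham}, with $W_J=1$ and
$\dd W_J=0$. This is excluded by \eqref{monotone}, which proves part (a).

\section{Stable elliptic-like orbits for $n\geq3$}
\label{Sec:stable}

A unit vector has a non-trivial stabilizer in $\T$ exactly when it is tangent to an
axis. Remove these vectors from the unit tangent bundle and divide by $\T$. The
result is an analytic five-manifold $Q$, to which the geodesic flow and the momentum
descend.

The flow on $Q$ has no equilibria. An equilibrium would be a geodesic contained in
one torus orbit. Such a geodesic is tangent to an axis by part (a), and has been
removed. The geodesic vector field and the two generators of $\T$ are therefore
linearly independent in phase space, and so are the differentials of their
Hamiltonians. Hence $J$ is a submersion on $Q$, \emph{including at $J=0$}. By
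symplectic reduction, each level set $Q_J$ is a three-dimensional energy level of a
Hamiltonian system. For generic $J$ it is the level \eqref{ham}.

By a periodic orbit we mean a closed orbit in $Q$ together with a period $T>0$, not
necessarily the least one. A transversal section with coordinates $(\zeta,J)$,
$\zeta\in\mathbb{R}^2$, defines return maps $\zeta\mapsto f_J(\zeta)$ with return
time close to $T$. They preserve area and are analytic in $(\zeta,J)$. The
\emph{trace} of the orbit is the trace of $\dd f_J$ at the fixed point. Since
$\det(\dd f_J-1)=2-{\rm tr}\,\dd f_J$, an orbit with trace different from $2$
continues uniquely and analytically to all nearby values of $J$.

\subsection{A periodic orbit with vanishing momentum}

Assume $n\geq3$, and let $c:[0,\ell]\to\M$ be a shortest geodesic from the nut $P_3$
to the axis $S_0$. It meets $S_0$ orthogonally. Extend it to all $s\in\mathbb{R}$
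and, using Sec. \ref{Sec:Sigma}, rotate it into $\Sigma$.

The geodesic $c$ is nowhere tangent to an axis. Otherwise it would lie in an axis
that contains $P_3$ and meets $S_0$, whereas $S_2$ and $S_3$ are disjoint from $S_0$.
This is where $n\geq3$ is used. Thus $c$ defines an orbit in $Q_0$, and it meets the
axes only at isolated values of $s$.

Consider the elements $\sigma_P=\exp\pi(v_2+v_3)$ and $\sigma_0=\exp\pi v_0$ of
$\T_2$. The first acts as $-1$ on the tangent space at $P_3$. The second acts as $+1$
on the tangent planes of $S_0$ and as $-1$ on its normal planes. Hence
\begin{equation}
\sigma_Pc(s)=c(-s),\qquad\sigma_0c(s)=c(2\ell-s).
\end{equation}
Let ${\bf e}(s)$ be a parallel unit normal to $c$ within $\Sigma$. Clearly
$\dd\sigma_P{\bf e}(0)=-{\bf e}(0)$. Since $\sigma_0$ preserves $\Sigma$, we have
$\dd\sigma_0{\bf e}(\ell)=\pm{\bf e}(\ell)$. The minus sign would make the tangent
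plane of $\Sigma$ equal to the normal plane of $S_0$. But $\dd\iota$ is the identity
on the former and inverts the rotations of the latter, so the sign is plus. Therefore
$\sigma=\sigma_0\sigma_P$ satisfies
\begin{equation}
\sigma c(s)=c(s+2\ell),\qquad\dd\sigma\,{\bf e}(s)=-{\bf e}(s+2\ell).
\label{glide}
\end{equation}
In particular $c$ is periodic in $Q_0$, with period $2\ell$.

Variations of $c$ through geodesics of $\Sigma$ keep $J=0$. Their normal Jacobi fields
are $y(s){\bf e}(s)$, with
\begin{equation}
\ddot y=-K(c(s))\,y .
\label{Jacobi}
\end{equation}
They form a symplectic plane. On a level set of energy and momentum, the flow and
torus directions are null for the symplectic form, so this plane projects
isomorphically onto the tangent space of a section in $Q_0$. Let $y_1,y_2$ solve
\eqref{Jacobi} with initial data $(y,\dot y)=(1,0)$ and $(0,1)$. By \eqref{negative},
$K(c(s))<0$ except at isolated points, whence $y_1(2\ell)>1$ and $\dot y_2(2\ell)>1$.
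On taking into account the minus sign in \eqref{glide}, we find that the trace of $c$
is
\begin{equation}
t_0=-y_1(2\ell)-\dot y_2(2\ell)<-2 .
\label{seed}
\end{equation}

\subsection{Continuation in the momentum}

We now follow this orbit as the momentum grows. Following unstable orbits through a
family in order to find stable ones is an idea familiar from the work of Yorke and
Alligood on horseshoes \cite{YA}. For a flow, the difficulty is that the period could
diverge. We control it through the action
\begin{equation}
\mathcal{A}=\oint p\cdot\dd x=\int_0^T|p|_{\hat g}^2\,\dd s
\end{equation}
of a periodic orbit with generic momentum.

Let $\mathcal{C}$ be a compact set of generic momenta. By \eqref{compact}, the bounded
orbits with $J\in\mathcal{C}$ form a compact invariant subset of $Q$, which contains
all periodic orbits with these momenta. On this subset the function
$\int_0^1|p|_{\hat g}^2\,\dd s$ of the initial point is continuous, and it is positive
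because there are no equilibria. It thus has a positive lower bound. Periods are also
bounded below on a compact set without equilibria. Hence there is $c_0>0$ such that
\begin{equation}
c_0\leq T\leq1+\mathcal{A}/c_0
\qquad\mbox{for all periodic orbits with }J\in\mathcal{C}.
\label{period}
\end{equation}

Fix any generic $J_0$ and put $J=\lambda J_0$. By \eqref{seed}, the orbit $c$ continues
to small $\lambda$. Let $[0,\lambda_*)$ be the maximal interval on which it continues
with trace $t(\lambda)\neq2$. The momentum is bounded on $\mathcal{B}$, so
$\lambda_*<\infty$. For $\lambda>0$, Hamilton's equations and the constraint
$H_{\lambda J_0}=1/2$ give
\begin{equation}
\frac{\dd\mathcal{A}}{\dd\lambda}
=\oint\left(\partial_\lambda p\cdot\dot x-\dot p\cdot\partial_\lambda x\right)\dd s
=-\oint\frac{\partial H_{\lambda J_0}}{\partial\lambda}\,\dd s
=-\lambda\oint W_{J_0}\,\dd s<0 .
\label{action}
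\end{equation}
Apply \eqref{period} with
$\mathcal{C}=\{\lambda J_0:\lambda_*/2\leq\lambda\leq\lambda_*\}$. The periods stay in a
compact subinterval of $(0,\infty)$ as $\lambda\to\lambda_*$. Along a sequence
$\lambda_k\to\lambda_*$, the orbits and their periods therefore converge to a periodic
orbit with momentum $\lambda_*J_0$.

The limit orbit has trace $2$. Otherwise it would have a unique continuation to a
neighbourhood of $\lambda_*$. This continuation would agree with our family at
$\lambda_k$ for large $k$, hence on $[\lambda_k,\lambda_*)$, and would extend the family
beyond $\lambda_*$.

The analytic function $t(\lambda)$ thus starts below $-2$ and comes arbitrarily close to
$2$. Consequently there is an open interval $\Lambda\subset(0,\lambda_*)$ on which
\begin{equation}
t(\lambda)=2\cos\alpha(\lambda),\qquad\sin\alpha(\lambda)\neq0,\qquad
\alpha'(\lambda)\neq0 ,
\label{elliptic}
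\end{equation}
with $\alpha$ real-analytic. The corresponding geodesics are elliptic-like and linearly
stable.

\subsection{Nonlinear stability}

We first show that, \emph{for generic $J$, no return map in $Q_J$ is the identity near
its fixed point}. Suppose that one is. Then an open subset of $Q_J$ is filled by a
family of periodic orbits. They have a common action $\mathcal{A}_0$, by the calculation
in \eqref{action} with a fixed Hamiltonian. Let $Z\subset Q_J$ be the set of points
having a neighbourhood filled by periodic orbits of action $\mathcal{A}_0$, with a period
that depends analytically on the point. It is open, invariant and non-empty.

It is also closed. Let $q_k\in Z$ tend to $q\in Q_J$. By \eqref{period}, a subsequence of
the periods tends to some $T>0$, which is a period of $q$. Consider the associated return
map on a small connected transversal disc through $q$. For large $k$, it is the identity
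near the point where the orbit of $q_k$ crosses the disc. By analyticity it is the
identity on the whole disc, and the action is again $\mathcal{A}_0$. Hence $q\in Z$.

Thus a whole connected component of $Q_J$ consists of periodic orbits, and it is bounded
by \eqref{compact}. But every component is unbounded. Starting from any $(x,p)\in Q_J$,
we can increase $\rho$ indefinitely at fixed $z$ and adjust $p$ continuously to preserve
\eqref{ham}, because $W_J$ decreases by \eqref{monotone}. This contradiction proves the
claim.

Now choose $\lambda_0\in\Lambda$ with $\alpha(\lambda_0)/2\pi$ rational. Iterates of a
return map are return maps, so no iterate of $f_{\lambda_0J_0}$ is the identity. Appendix
\ref{App:Birkhoff} then provides $\lambda_1\in\Lambda$ such that $\alpha(\lambda_1)/2\pi$
is irrational and $f_{\lambda_1J_0}$ has a non-zero Birkhoff invariant.

We can now apply Moser's stability theorem (Ref. \cite{SM}, \S\S32--34). For an analytic
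area-preserving map with such a fixed point, there are arbitrarily small annuli around the
point on which the map satisfies the hypotheses of the twist theorem. Each of them contains
an invariant closed curve surrounding the point. The hypotheses consist of a strict
smallness condition, which is open, and of the intersection property, which holds for
area-preserving maps of a disc. For each such annulus they therefore also hold for $f_J$,
for all $J$ in a neighbourhood of $\lambda_1J_0$.

The interior of an invariant curve is invariant. All orbits that start in the disc
surrounded by the annulus, with $J$ in that neighbourhood, thus remain close to the
periodic orbit for all $s\in\mathbb{R}$. They fill a neighbourhood of it in $Q$. Since the
annulus and the range of $J$ can be taken arbitrarily small, the geodesic with momentum
$\lambda_1J_0$ is stable. The preimage of this neighbourhood in the unit tangent bundle is
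an open subset of $\mathcal{B}$. We have in fact found a stable elliptic-like geodesic on
\emph{every} ray of generic momenta.

\subsection{Chaotic bounded orbits}

The entropy statement follows from a classical argument, used for the planar $n$-centre
problem by Klein and Knauf \cite{KK}. Each sheet of $\Sigma$ is isometric to $\Pi$, and its
closure is a copy of the closed half-plane. Two copies are glued along $I_i$ when they
differ by $\exp\pi v_i$. The part of $\Sigma$ over $I_1\cup I_2$ is therefore a
figure-eight, made of two loops through $P_2$. Let $L_0$ be the larger of their lengths.

Send each $(\rho,z)$ to the point of $I_1\cup I_2$ with the nearest value of $z$. This map
can only enlarge stabilizers, so it lifts to a retraction of $\Sigma$ onto the figure-eight.
The $2^k$ positive words of length $k$ in the two loops thus represent at least $2^k/k$
distinct free homotopy classes of $\Sigma$. Minimizing length in the compact convex part of
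$\Sigma$ bounded by $r=R$, with $R$ large, gives in each class a closed geodesic of length
at most $kL_0$.

Fix $\epsilon$ smaller than one third of the injectivity radius of $\Sigma$ on that part.
Two of these geodesics are freely homotopic if their lengths differ by less than $\epsilon$
and they stay $\epsilon$-close for $0\leq s\leq kL_0$. Hence at least
$2^k/[k(1+kL_0/\epsilon)]$ of them are $(kL_0,\epsilon)$-separated, and
\begin{equation}
h_{\rm top}(\mathcal{B})\geq\frac{\log2}{L_0}>0 .
\end{equation}
This completes the proof of part (b).

\section{Lack of elliptic-like orbits for $n\leq2$}
\label{Sec:lack}

The instantons with $n\leq2$ are known. Li and Sun attach non-negative integers $d,\bar d$
to the two orientations of $\M$. Degree $0$ characterizes the Gibbons-Hawking metrics with
collinear centres, and degree $1$ the Hermitian non-K\"ahler metrics. Moreover,
$d+\bar d=n-1$ for an ALE end, and $d+\bar d=n$ otherwise (Theorem 7.4 of Ref. \cite{LS1};
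see Secs. 2.1 and 2.2 of Ref. \cite{ADN2}). For $n\leq2$, the metric is therefore either a
Gibbons-Hawking metric with $n$ centres, or Hermitian non-K\"ahler with an ALF or AF end.
The latter class consists of the Kerr (including Schwarzschild), Taub-NUT, Taub-bolt and
Chen-Teo metrics \cite{BG,Li}, and the Chen-Teo metrics have $n=3$.

Apart from flat space, three cases remain. In each we show that the radial momentum has
positive derivative whenever it vanishes outside the bolt or the single nut. Part (c) then
follows from the turning-point principle. We denote by $H=1/2$ the geodesic Hamiltonian, and
put $E=p_\tau$ and $L=p_\phi$. The symbol $\Theta$ stands for terms independent of the radial
coordinate and its momentum. The formulae for the radial force extend by continuity to the
non-compact axes.

\subsection{Taub-NUT and Taub-bolt metrics}

With $\eta$ as in \eqref{model} and $N>0$, these metrics are
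\begin{equation}
g=\frac{\dd r^2}{A}+A\,\eta^2+(r^2-N^2)(\dd\theta^2+\sin^2\theta\,\dd\phi^2),\qquad
A=\frac{r^2-2mr+N^2}{r^2-N^2},
\end{equation}
with $m=N$, $r\geq N$, or with $m=5N/4$, $r\geq2N$. We have
$2H=Ap_r^2+E^2/A+\Theta/(r^2-N^2)$ with $\Theta\geq0$, and
\begin{equation}
(r^2-N^2)^2A'=2m(r-N)^2+4N(m-N)r>0 .
\end{equation}
When $p_r=0$, the quantities $E$ and $\Theta$ cannot both vanish, and hence
$\dot p_r=-\partial_rH>0$.

\subsection{Kerr metrics}

Put $\Delta=r^2-2mr-a^2$ and $\Xi=r^2-a^2\cos^2\theta$, with $m>0$. Outside the bolt
$r=m+\sqrt{m^2+a^2}$,
\begin{equation}
g=\Xi\left(\frac{\dd r^2}{\Delta}+\dd\theta^2\right)
+\frac{\Delta}{\Xi}\left(\dd\tau+a\sin^2\theta\,\dd\phi\right)^2
+\frac{\sin^2\theta}{\Xi}\left((r^2-a^2)\dd\phi-a\,\dd\tau\right)^2 .
\end{equation}
Carter's separation \cite{Carter} takes the form
\begin{equation}
2\Xi H=\Delta p_r^2+\Delta X^2+\Theta,\qquad X\equiv\frac{(r^2-a^2)E+aL}{\Delta}.
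\end{equation}
When $p_r=0$ we obtain
\begin{equation}
\Xi\,\dot p_r=r-2ErX+(r-m)X^2 .
\end{equation}
This quadratic polynomial in $X$ is positive if $E^2<1-m/r$. The latter condition holds
because $E^2\leq|\partial_\tau|^2=1-2mr/\Xi\leq1-2m/r$.

\subsection{Two-centre metrics}

Rescale so that the centres lie at $z=\pm1$, and use prolate spheroidal coordinates
$x\geq1$, $|y|\leq1$. The bolt is $x=1$, and
\begin{align}
g&=\frac{(\dd\tau+\omega\,\dd\phi)^2}{V}
+V\left[(x^2-y^2)\left(\frac{\dd x^2}{x^2-1}+\frac{\dd y^2}{1-y^2}\right)
+(x^2-1)(1-y^2)\dd\phi^2\right],
\\
V&=\varepsilon+\frac{bx}{x^2-y^2},\qquad\omega=\frac{by(x^2-1)}{x^2-y^2},
\end{align}
with $b>0$ and $\varepsilon\geq0$. The case $\varepsilon=0$ is the Eguchi-Hanson metric.
With $\Xi=V(x^2-y^2)$, the Hamiltonian separates \cite{GR} as
\begin{equation}
2\Xi H=(x^2-1)p_x^2+\frac{L^2}{x^2-1}+E^2(\varepsilon^2x^2+2\varepsilon bx)+\Theta .
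\end{equation}
Since $E^2\leq1/V\leq x/(\varepsilon x+b)$, at $p_x=0$ we find
\begin{equation}
2\Xi\,\dot p_x=b+2\varepsilon\left[x-E^2(\varepsilon x+b)\right]
+\frac{2xL^2}{(x^2-1)^2}\geq b>0 .
\end{equation}

In all three cases a bounded geodesic must lie where the radial coordinate is least. For
$n=1$ this set is a point, which contains no geodesic. For $n=2$ it is the bolt, which is
compact and totally geodesic. This proves part (c).

\section{Conclusions}
\label{Sec:concl}

The two non-existence results of Ref. \cite{BE} have different scopes. The lack of circular
orbits off the axes holds on every toric instanton, as a consequence of the negative
curvature of the orbit space. The lack of elliptic-like orbits holds exactly when the Euler
characteristic is at most two. A third nut always produces both stable and chaotic bounded
motion. This covers the Chen-Teo family, the Li-Sun instantons with at least three nuts, the
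metrics of Refs. \cite{Teo,Jones,ADN2}, and the multi-Taub-NUT and multi-Eguchi-Hanson
metrics with three or more collinear centres, for all values of their parameters.

The result also has a Lorentzian reading. Null geodesics of the static five-dimensional vacuum
spacetime $-\dd t^2+g$ project to geodesics of $g$. Such a spacetime therefore traps an open
set of light rays if and only if $n\geq3$. By Eq. \eqref{monotone}, a search for minima of the
effective potential would not detect these rays.

Our argument does not estimate the size of the stable region, and it does not decide whether
the stable geodesics can be chosen to close in $\M$ rather than in $\M/\T$. It also relies on
the reduction to two degrees of freedom, where invariant curves confine the motion.
Instantons with less symmetry would require a different method.

\appendix

\section{Convexity of the end}
\label{App:convex}

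For an ALE end, the strict convexity of $r^2$ follows from \eqref{decay}. In the other cases
we must examine the direction of $\xi=\partial_\tau$. The expansion needed for this is given in
Ref. \cite{KL} when $\delta=1$, and we derive it for any $\delta>0$.

Let $F=|\xi|^2$, and let $Y$ be the twist potential, $\dd Y=*(\xi\wedge\dd\xi)$. Both are
$\T$-invariant, and they obey the Ernst equations
\begin{equation}
\Delta_gF=2|\nabla\xi|^2=\frac{|\dd F|^2+|\dd Y|^2}{F},\qquad
\Delta_gY=\frac{2g(\dd F,\dd Y)}{F}.
\label{Ernst}
\end{equation}
We may decrease $\delta$ so that it is irrational. After adding a constant to $Y$, both $F-1$
and $Y$ are $O(r^{-\delta})$. Here and below, each derivative improves the decay by one power
of $r$.

On invariant functions, the Laplacian of \eqref{model} is that of Euclidean $\mathbb{R}^3$
acting on axisymmetric functions. If $F-1$ and $Y$ are $O(r^{-k\delta})$, with $k\geq1$ and
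$k\delta<1$, then by \eqref{Ernst} their Euclidean Laplacians are $O(r^{-2-(k+1)\delta})$. The
standard weighted estimates for Poisson's equation \cite{Bartnik} show that each function equals
a multiple of $1/r$ plus $O(r^{-(k+1)\delta})$. After finitely many steps we obtain, for some
constant $m$ and some $\delta'>0$,
\begin{equation}
F=1-\frac{2m}{r}+O(r^{-1-\delta'}),\qquad|\nabla\xi|=O(r^{-2}).
\end{equation}
Integration of $\Delta_gF=2|\nabla\xi|^2$ over $\M$ shows that $m$ is a positive multiple of
$\int_\M|\nabla\xi|^2$. The field $\xi$ vanishes at the nuts, so it is not parallel, and $m>0$.

Since $\xi(r)=0$, we have $\Hess(r^2/2)(\xi,X)=-r\,g(\nabla r,\nabla_X\xi)$ for any vector $X$.
Together with $\nabla_\xi\xi=-\frac12\nabla F$ and \eqref{decay}, this gives, for $X\perp\xi$ and
$\beta\in\mathbb{R}$,
\begin{equation}
\Hess(r^2/2)(X+\beta\xi,X+\beta\xi)
\geq(1-o(1))|X|^2-\frac{C}{r}|\beta||X|+\frac{m-o(1)}{r}\beta^2 .
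\end{equation}
The right-hand side is positive-definite for large $r$.

\section{Derivation of the identity for $|\psi_+|$}
\label{App:Bochner}

Equation \eqref{harmonic} and the symmetry $D_\rho\Phi_z=D_z\Phi_\rho$ give
\begin{equation}
D_{\bar w}\psi_+=\frac{\psi_+-\psi_-}{4\rho}=-D_w\psi_- .
\label{first}
\end{equation}
Where $\psi_+\neq0$, write $\mu=\psi_-/\psi_+$ and
$D\psi_+=(\theta_1\dd w+\theta_2\dd\bar w)\psi_+$. Then
\begin{equation}
\theta_2=\frac{1-\mu}{4\rho},\qquad\partial_wu=\theta_1+\bar\theta_2,\qquad
\partial_{\bar w}\theta_1-\partial_w\theta_2=\frac{\mathcal{D}}{2}.
\end{equation}
The last relation says that the pulled-back connection has curvature
${\rm i}\mathcal{D}\,\dd\rho\wedge\dd z$, the target having curvature $-1$. It follows that
\begin{equation}
u_{\rho\rho}+u_{zz}=2\mathcal{D}+8\,{\rm Re}\,\partial_w\theta_2 .
\label{lap}
\end{equation}
By the second equality in \eqref{first},
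\begin{equation}
\partial_w\mu=\frac{\mu-1}{4\rho}-\mu\theta_1
=\frac{2\mu-1-|\mu|^2}{4\rho}-\mu\,\partial_wu ,
\end{equation}
and therefore
\begin{equation}
\partial_w\theta_2=-\frac{1-\mu}{8\rho^2}-\frac{\partial_w\mu}{4\rho}
=\frac{|\mu|^2-1}{16\rho^2}+\frac{\mu\,\partial_wu}{4\rho}.
\end{equation}
Insert this in \eqref{lap}, and use \eqref{norms} together with
$|\mu|^2-1=-e^{-u}(e^u-|\psi_-|^2)$. The result is Eq. \eqref{Bochner}.

\section{Birkhoff invariants in a one-parameter family}
\label{App:Birkhoff}

Let $f_\lambda$ be an analytic family of area-preserving maps, with a fixed point whose
eigenvalues $e^{\pm{\rm i}\alpha(\lambda)}$ satisfy \eqref{elliptic}. Let
$\alpha_0=\alpha(\lambda_0)=2\pi l/q$, with $l$ and $q$ coprime. We prove the following
statement. \emph{If all Birkhoff invariants vanish for every $\lambda$ near $\lambda_0$ with
$\alpha(\lambda)/2\pi$ irrational, then $f_{\lambda_0}^q$ is the identity near the fixed point.}
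The underlying observation, that resonant terms produce poles in the normal form, goes back to
Poincar\'e.

Choose Darboux coordinates, analytic in $\lambda$, in which the fixed point is the origin and the
linear part is the rotation $\mathcal{R}$ through $\alpha$ (changing the sign of $\alpha$ if
necessary). Let $(I,\vartheta)$ be the associated action-angle variables, and let $\exp h$ denote
the time-one map of a Hamiltonian $h$. As a formal power series,
\begin{equation}
f_\lambda=\mathcal{R}\circ\exp(h_j+h_{j+1}+\cdots),\qquad
h_j=I^{j/2}\sum_{|k|\leq j}c_k(\lambda)e^{{\rm i}k\vartheta},
\label{formal}
\end{equation}
with $j=3$. Here $h_i$ is a real homogeneous polynomial of degree $i$, whose coefficients are
analytic at $\lambda_0$. For irrational $\alpha/2\pi$, the Hamiltonian can be formally conjugated
to a series in $I$ alone, whose coefficients are the Birkhoff invariants. We show that, under our
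hypothesis, any $j\geq3$ in \eqref{formal} can be raised to $j+1$ by a conjugation analytic at
$\lambda_0$.

The coefficient $c_0$ is zero for odd $j$ and is a Birkhoff invariant for even $j$. It thus vanishes
on a dense set of parameters, and so identically. For $\lambda\neq\lambda_0$ close to $\lambda_0$, the
polynomial
\begin{equation}
\chi=I^{j/2}\sum_{k\neq0}\frac{c_k\,e^{{\rm i}k\vartheta}}{e^{{\rm i}k\alpha}-1}
\label{chi}
\end{equation}
solves $\chi\circ\mathcal{R}-\chi=h_j$. The Baker-Campbell-Hausdorff formula gives
$\exp(-\chi)\circ f_\lambda\circ\exp\chi=\mathcal{R}\circ\exp\tilde h$, where
\begin{equation}
\tilde h=h_{j+1}+\cdots+h_{2j-2}\pm\tfrac12\{h_j,\chi\}+(\mbox{degree}\geq2j-1),
\end{equation}
the sign depending only on conventions. Further normalization involves polynomials of degree at least
$j+1$, whose Poisson brackets have degree at least $2j$. The Birkhoff term of degree $2j-2$ is therefore
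the angular mean of $h_{2j-2}\pm\frac12\{h_j,\chi\}$. The mean of $h_{2j-2}$ is bounded near $\lambda_0$,
whereas
\begin{equation}
\langle\{h_j,\chi\}\rangle=\partial_I\langle\chi\,\partial_\vartheta h_j\rangle
=-jI^{j-1}\sum_{k>0}k|c_k|^2\cot\frac{k\alpha}{2}.
\end{equation}
The terms with $q\nmid k$ are bounded. For $q\mid k$ we have
$k\cot(k\alpha/2)=2/(\alpha-\alpha_0)+O(1)$, so these poles all have the same sign and cannot cancel. The
vanishing of the Birkhoff invariant forces
\begin{equation}
c_k(\lambda_0)=0\qquad\mbox{whenever }q\mid k .
\end{equation}

Since $\alpha'(\lambda_0)\neq0$, the denominators in \eqref{chi} have at most simple zeros at $\lambda_0$.
Hence $\chi$ is analytic there, and conjugation by $\exp\chi$ replaces $j$ by $j+1$. By induction,
$f_{\lambda_0}$ is conjugate to the rotation through $2\pi l/q$ up to any finite order. The Taylor series
of $f_{\lambda_0}^q$ is then that of the identity, and the statement follows by analyticity.

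\end{document}
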